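\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{THM}[subsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ger}{\mathtt{G}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Formality for smooth dg algebras]
{A direct proof of the formality theorem for smooth dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hinich and Lemberg, Hochschild cochains and polyvector fields
of a smooth dg algebra are equivalent as homotopy Gerstenhaber algebras.
We obtain the equivalence by correcting the Hochschild--Kostant--Rosenberg map,
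one polyvector degree at a time. No cobar constructions or intermediate
models are needed.
\end{abstract}
\maketitle

\section{Introduction}

A smooth dg algebra over a commutative ring $R\supset\Q$ is a commutative dg
$R$-algebra $A$ such that $A^0$ is smooth over $R$ and $A$, as a graded
commutative algebra, is freely generated over $A^0$ by finitely many elements
of negative degree.

Such algebras serve as resolutions of singular ones. This led Hinich and
Lemberg \cite{HL}, in their study of hypersurface singularities, to extend to
them the formality theorem of Kontsevich \cite{K}. In this paper we give a
simpler proof of their result \cite[Theorem 1.1]{HL}.

Put $T=\Der_R(A,A)$ and
$$V_p=S^p_A(T[-1]),\qquad C_p=\Hom_R(A[1]^{\otimes p},A).$$
We call $p$ the \emph{weight}. The polyvector fields $V=\bigoplus V_p$ form a dg
Gerstenhaber algebra. The Hochschild complex has two totalizations,
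$C=\bigoplus C_p$ and $\wh C=\prod C_p$. Both are homotopy Gerstenhaber
algebras ($\Ger_\infty$-algebras), once an associator is chosen. Let
$i:V\to C$ be the Hochschild--Kostant--Rosenberg (HKR) map.

\begin{THM}\label{thm:main}
Let $A$ be a smooth dg algebra over a commutative ring $R\supset\Q$.
\begin{enumerate}
\item There is a $\Ger_\infty$-quasi-isomorphism $F$ from $V$ to $C$. Its linear
component is $i$ plus terms lowering the weight.
\item The composition of $F$ with $C\subset\wh C$ is a quasi-isomorphism if and
only if $i:V\to\wh C$ is. This holds, in particular, if $H(A)$ is bounded.
\end{enumerate}
\end{THM}

The two totalizations are not distinguished in \cite{HL}, where the proof takes
as known that $i:V\to\wh C$ is a quasi-isomorphism \cite[3.5]{HL}. This can fail,
and over a field $V$ and $\wh C$ then have non-isomorphic cohomology, see
\ref{ss:product}. Theorem~\ref{thm:main} is the theorem of \cite{HL} with this
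point made explicit. As in \cite{HL}, polyvector fields are not completed.

The proof goes as follows. We regard $i$ as a first approximation to $F$ and
expand the defect of an approximation according to how much it lowers the
weight. The leading term is a Harrison cocycle of the commutative dg algebra $V$
(Lemma~\ref{lem:leading}). It vanishes on a certain coalgebra $\Xi$ built of
functions and vector fields (Lemma~\ref{lem:xi}). Since $V$ is smooth and is
generated by functions and vector fields, such a cocycle is a coboundary
(Lemma~\ref{lem:acyclic}). So the approximation can be improved.

\subsection{Earlier work}

Successive approximation, and the use of the Harrison complex in it, go back to
Tamarkin \cite{Tk}; see also \cite{H}. That argument needs whole obstruction
groups to vanish, as they do for a polynomial algebra. For other smooth algebras
these groups involve de Rham cohomology \cite[5.4]{H}. One way around this is
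globalization by formal geometry, as in \cite{CV}.

The other way, the closest to ours, is due to Dolgushev, Tamarkin and Tsygan
\cite{DTT}. They introduce $\Xi$, rectify $C$, and connect it to $V$ through the
cobar construction of $\Xi$. This uses Koszul duality for the Gerstenhaber, Lie and
commutative operads and for a two-colored operad. The proof in \cite{HL} recasts
this in terms of Lie bialgebras, and treats the differential of $A$ by a further
argument with algebras in the derived category.

From \cite{DTT} we take the coalgebra $\Xi$ and the statement of
Lemma~\ref{lem:xi}, which we prove anew. Our contribution is the induction on the
weight together with Lemma~\ref{lem:acyclic}, a statement about modules that
follows from the HKR theorem in a few lines. They replace the Koszul duality, the
rectification, the Lie bialgebras and the derived category argument, and they
yield one morphism instead of a zigzag. Unlike the zigzag of \cite{DTT}, this
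morphism depends on a choice of homotopies and is not functorial in $A$.

Section 2 recalls the two inputs which our proof shares with \cite{DTT} and
\cite{HL}: the $\Ger_\infty$-structure on $C$, needed to state the theorem, and
the HKR theorem. Part (1) is proven in Section 3 and part (2) in Section 4.

\section{Preliminaries}

All maps are $R$-linear, unadorned tensor products are over $R$, and the Koszul
sign rule is in force. The letter $d$ denotes every differential induced by that
of $A$. Weights add in tensor products.

\subsection{Homotopy Gerstenhaber algebras}\label{ss:ginf}

We follow \cite[5.4]{H}. For a graded $R$-module $X$ put
$$L(X)=\Big(\bigoplus_{n\geq1}X[1]^{\otimes n}\Big)\Big/\text{shuffle products},
\qquad B(X)=\bigoplus_{k\geq1}S^k(L(X)[1]).$$
Thus $L(X)$ is spanned by \emph{words} $(x_1,\dots,x_n)$, and $B(X)$ by
\emph{phrases}, that is products of words, such as $(x_1,x_2\,|\,x_3)$. The
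coproduct of $B(X)$ divides a phrase into two groups of words. The cobracket does
the same after cutting one word in two. This makes $B(X)$ the cofree conilpotent
(shifted) Gerstenhaber coalgebra on $X[2]$. We write $\pr:B(X)\to X$ for the
projection to cogenerators, omitting the shift in the target from now on.

A map $F:Y\to B(X)$ of conilpotent coalgebras is the same as a degree zero
linear map $f=\pr F$. The $n$-letter component of $F$ is $f^{\otimes n}$ composed
with the $n$-ary cooperations of $Y$. Likewise, a coderivation $E$ along $F$ is
determined by $e=\pr E$: one replaces one factor $f$ with $e$ in all possible ways.

A $\Ger_\infty$-structure on $X$ is a square zero coderivation $M_X$ of $B(X)$ of
degree one. Put $m_X=\pr M_X$. Its component on phrases of $n$ letters and $k$
words is an operation of degree $3-n-k$ on $X$. A $\Ger_\infty$-morphism is a map
of dg coalgebras. It is a quasi-isomorphism if its linear component is.

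For the strict algebra $V$ one has $M_V=M_0+M_1$. The summand $M_0$ comes from $d$
and the product. It acts on each word separately and preserves its weight. The
summand $M_1$ comes from the Schouten bracket. It merges two words into one and
lowers the weight by one.

The commutator of coderivations with $M_0$ defines a differential $\partial$ on
$\Hom(B(V),V)$. Apart from the terms containing $d$, the value of $\partial c$ on a
phrase is the sum, over its words $(x_1,\dots,x_n)$ with $n\geq2$, of
\begin{multline}\label{eq:harr}
\pm x_1\,c(x_2,\dots,x_n\,|\cdots)
+\sum_j\pm c(x_1,\dots,x_jx_{j+1},\dots,x_n\,|\cdots)\\
\pm c(x_1,\dots,x_{n-1}\,|\cdots)\,x_n.
\end{multline}
In terms of the Harrison chain complex $N=V\otimes L(V)$, which is a dg
$V$-module, this says that
\begin{equation}\label{eq:cochains}
\big(\Hom(B(V),V),\partial\big)=\prod_{k\geq1}\Hom_V\big(S^k_V(N[1]),V\big).
\end{equation}

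\subsection{Operations on Hochschild cochains}\label{ss:braces}

The differential of $C$ is $\delta+d$, where the Hochschild differential $\delta$
raises the weight by one. The cup product has degree zero and preserves the
weight. The brace $x\{y_1,\dots,y_l\}$ inserts the cochains $y_j$ into distinct
arguments of $x$. It has degree $-l$, lowers the weight by $l$, and vanishes if $x$
has weight less than $l$.

Tamarkin \cite{Tk} (see also \cite{H}) assigns to an associator a
$\Ger_\infty$-structure on the Hochschild cochains of every dg associative
algebra. We use only the following two properties of it.
\begin{itemize}
\item[(T1)] The unary component of $m_C$ is $\delta+d$. The binary ones are the
symmetrized cup product and the Gerstenhaber bracket $x\{y\}\pm y\{x\}$.
\item[(T2)] Each component with $n\geq2$ letters is a linear combination of
composites of cup products and braces, with coefficients independent of the algebra.
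\end{itemize}
By (T2), \emph{the component with $n\geq2$ letters and $k$ words lowers the weight by
$n+k-3$}. Note also that a composite with $n$ inputs containing $j$ cup products
has degree $1-n+j$. The same formulas define the structure on $\wh C$.

\subsection{The HKR theorem}\label{ss:hkr}

Let $W$ be either $A$ or $V$. In both cases $W$ is, as a graded algebra, the
symmetric algebra of a finitely generated graded projective $A^0$-module. Let
$\Omega_W$ be its module of K\"ahler differentials over $R$. Let
$\Ch(W)=\bigoplus_{n\geq0}W\otimes W[1]^{\otimes n}$ be its Hochschild chain
complex, with Hochschild boundary $\hb$, and let
$$\pi:\Ch(W)\to S_W(\Omega_W[1]),\qquad
w_0\otimes\dots\otimes w_n\mapsto\tfrac1{n!}\,w_0\,\mathbf dw_1\cdots\mathbf dw_n.$$
We need the HKR theorem in the following form.

\begin{prp}\label{prp:hkr}
The map $\pi$ is a homotopy equivalence for the differentials $\hb$ and $0$, and
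also for $\hb+d$ and $d$. The inverses and the homotopies can be chosen $W$-linear
and weight preserving.
\end{prp}

\begin{proof}
For $\hb$, the map $\pi$ is a quasi-isomorphism in the case of a smooth algebra
\cite[3.4.4]{L} and of a free graded commutative algebra \cite[5.4]{L}. Locally on
$\Spec A^0$, the algebra $W$ is a tensor product of two such algebras, so the same
holds for $W$. If $A^0$ is projective over $R$, both sides are complexes of
projective graded $W$-modules indexed by $n\geq0$, so $\pi$ is a homotopy
equivalence. The projectivity assumption is removed in the Appendix.

Let $h$ be a resulting contraction of the cone of $\pi$. Its commutator with the
total differential is $1+[d,h]$. The $W$-linear map $[d,h]$ preserves degree and
weight and raises $n$. It is locally nilpotent: an element of length $n$ and weight
$p$ has degree at most $\kappa p-n$, where $\kappa$ bounds the degrees in $T[-1]$.
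So $1+[d,h]$ is a null-homotopic automorphism, and the cone is contractible for
the total differential too.
\end{proof}

Take $W=A$ and apply $\Hom_A(-,A)$ for each $n$ separately. The dual of $\pi$ is
the map $i$, which sends $v_1\cdots v_p$ to the symmetrization of
$v_1\cup\dots\cup v_p$. Thus $i:(V,0)\to(C,\delta)$ is a homotopy equivalence. We
write $[z]\in V$ for the class of a $\delta$-cocycle $z$. There is a map
$\eta:C\to C$, lowering degree and weight by one, such that
\begin{equation}\label{eq:eta}
z=i[z]+\delta\eta z\qquad\text{whenever }\delta z=0.
\end{equation}
The map $i$ commutes with $d$, and the cup product is commutative in
$\delta$-cohomology. Hence $[dz]=d[z]$ and $[z\cup z']=[z][z']$.

Now take $W=V$. The first Eulerian idempotent splits off from $\pi$ the direct
summand $\pi:N\to\Omega_V[1]$, see \cite[4.5]{L}. So there are $V$-linear weight
preserving maps $\sigma:\Omega_V[1]\to N$ and $h:N\to N$ such that
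\begin{equation}\label{eq:h}
1-\sigma\pi=[\hb+d,h].
\end{equation}

\section{Construction of the morphism}

\subsection{}\label{ss:setup}

Let $\xi\subset L(V)$ be the span of the words of weight at most one. Following
\cite{DTT}, put
$$\Xi=\bigoplus_{k\geq1}S^k(\xi[1])\subset B(V).$$
This is a subcoalgebra, since a piece of a word has no larger weight than the
word. It is stable under $M_0$ and $M_1$ by their description in \ref{ss:ginf}.

We say that a linear map has \emph{order} $r$ if it lowers the weight by exactly
$r$. We write $O(r)$ for any sum of maps of orders $\geq r$. Thus
$$M_V=M_0+O(1),\qquad m_C=\delta\pr+m_0+O(1),$$
where $m_0$ consists of $d$ and the symmetrized cup product.

Let $Y$ be $B(V)$ or $\Xi$, and put $f_0=i\pr$. An \emph{approximation} is a degree
zero map $f:Y\to C$ of the form $f_0+O(1)$. If $F:Y\to B(C)$ is the corresponding
coalgebra map, the \emph{defect} of $f$ is
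$$e(f)=m_CF-fM_V=\pr(M_CF-FM_V).$$
It vanishes if and only if $F$ commutes with the differentials. Since $\delta i=0$,
we always have $e(f)=O(0)$. For $Y=B(V)$, the restriction of $e(f)$ to $\Xi$
depends only on the restriction of $f$.

\subsection{The leading term of the defect}

\begin{lem}\label{lem:leading}
Suppose that $e(f)=e_r+O(r+1)$, with $e_r$ of order $r\geq0$.
\begin{itemize}
\item[(a)] One has $\delta e_r=0$, and the class $[e_r]:Y\to V$ satisfies
$\partial[e_r]=0$.
\item[(b)] If $r\geq1$ and $g:Y\to V$ has degree zero and order $r$, then
$e(f-ig)=e'_r+O(r+1)$ with $[e'_r]=[e_r]-\partial g$.
\item[(c)] If $[e_r]=0$, then $e(f-\eta e_r)=O(r+1)$.
\end{itemize}
\end{lem}

\begin{proof}
For $u:Y\to C$ let $\tilde u$ be the coderivation along the coalgebra map defined
by $f_0$ such that $\pr\tilde u=u$. Put $Du=m_0\tilde u-(-1)^{|u|}uM_0$. The map
$m_0\tilde u$ consists of $du$ and of cup products of values of $u$ with values of
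$i$. So if $\delta u=0$, then $\delta Du=0$ and $[Du]=\partial[u]$.

The map $E=M_CF-FM_V$ is a coderivation along $F$, so $E=\tilde e_r+O(r+1)$. It
satisfies $M_CE+EM_V=0$. Applying $\pr$ we get
$$\delta e(f)+De_r=O(r+1).$$
In order $r-1$ this reads $\delta e_r=0$. In order $r$ it says that the values of
$De_r$ are $\delta$-coboundaries. This proves (a).

If $u$ has degree zero and order $s\geq1$, replacing $f$ with $f-u$ changes $F$ by
$-\tilde u+O(s+1)$. Therefore
$$e(f-u)=e(f)-\delta u-Du+O(s+1).$$
For $u=ig$ this gives (b). For $u=\eta e_r$ it gives (c), by (\ref{eq:eta}).
\end{proof}

\subsection{There is no defect on $\Xi$}

For ungraded algebras the next lemma is Theorem 3 of \cite{DTT}. The reduction to
four constants and the relation used for the first two are also taken from there.
We deduce the vanishing of all four from Lemma~\ref{lem:leading}(a).

\begin{lem}\label{lem:xi}
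The defect of $f_0$ vanishes on $\Xi$.
\end{lem}

\begin{proof}
Take a phrase in $\Xi$ with $n$ letters and $k$ words. For $n\leq2$ the claim
follows from (T1). Indeed, the cup product of a function with a function or a
vector field is their product in $V$, and the Gerstenhaber and Schouten brackets
agree on $V_0\oplus V_1$.

For $n\geq3$ the defect is the value of $m_C$, which has weight at most
$k-(n+k-3)=3-n$. So it vanishes unless $n=3$ and each word contains a vector
field. Modulo shuffles we may put that letter first in its word. This leaves the
phrases
$$(v,a_1,a_2),\qquad(v,a\,|\,w),\qquad(v\,|\,w\,|\,w'),$$
where $v,w,w'$ are vector fields and $a,a_1,a_2$ are functions. The corresponding
operations have degrees $-1$, $-2$ and $-3$. By \ref{ss:braces}, each composite in
the first has one cup product and one brace, the second involves braces only,
and the third is zero. Using the Leibniz rule we find that on $\Xi$ the defect is
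$e_1+e_2$, where
\begin{align*}
e_1(v,a_1,a_2)&=\alpha_1\,v(a_1)\,a_2+\alpha_2\,a_1\,v(a_2),\\
e_2(v,a\,|\,w)&=\beta_1\,v(w(a))+\beta_2\,w(v(a)).
\end{align*}
These formulas are read with Koszul signs, and by (T2) the four constants do not
depend on $A$. So we may compute them for $A=R[x,y]$ with $d=0$, taking
$v=\partial/\partial x$ and $w=\partial/\partial y$. The signs in (\ref{eq:harr})
will not matter.

Lemma~\ref{lem:leading}(a) for $Y=\Xi$ gives $\partial e_1=0$. On the word
$(v,a_1,a_2,a_3)$ this reads
$$\pm e_1(va_1,a_2,a_3)\pm e_1(v,a_1a_2,a_3)\pm e_1(v,a_1,a_2a_3)
\pm e_1(v,a_1,a_2)\,a_3=0.$$
For $(a_1,a_2,a_3)=(x,1,1)$ we get $\pm\alpha_1\pm\alpha_1\pm\alpha_1=0$, and for
$(1,1,x)$ we get $\pm\alpha_2\pm\alpha_2\pm\alpha_2=0$. Hence $e_1=0$.

The leading term is now $e_2$, so $\partial e_2=0$. On $(v,a_1,a_2\,|\,w)$ this reads
$$\pm e_2(va_1,a_2\,|\,w)\pm e_2(v,a_1a_2\,|\,w)\pm e_2(v,a_1\,|\,w)\,a_2=0.$$
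For $(a_1,a_2)=(x,y)$ we get $\beta_1+\beta_2=0$, and for $(y,x)$ we get
$\pm\beta_2\pm(\beta_1+\beta_2)=0$. Hence $e_2=0$.
\end{proof}

\subsection{There is no obstruction outside $\Xi$}

\begin{lem}\label{lem:acyclic}
Let $c:B(V)\to V$ be a $\partial$-cocycle of order $r$ vanishing on $\Xi$. Then
$c=\partial g$ for some $g$ of order $r$ vanishing on $\Xi$.
\end{lem}

\begin{proof}
The submodule $N'=V\otimes\xi$ of $N$ is precisely the $V$-submodule generated by
the elements of weight at most one. So it is preserved by the differential and by
the homotopy $h$ of (\ref{eq:h}). It also contains the image of $\sigma$, because
$\Omega_V$ is generated by the differentials of functions and vector fields, which
have weight at most one. Thus $h$ induces a contraction of $Q=N/N'$.

The projection $N\to Q$ has an obvious $V$-linear section $s$, and $[\hb+d,sh]$ is
a section commuting with the differentials. So $N=N'\oplus Q$ as dg modules, and
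$$S^k_V(N[1])\big/S^k_V(N'[1])=
\bigoplus_{j=1}^kS^{k-j}_V(N'[1])\otimes_VS^j_V(Q[1]).$$
This module is contractible, since $S^j_V(Q[1])$ is a direct summand of the $j$-th
tensor power of $Q[1]$. By (\ref{eq:cochains}), the cochains vanishing on $\Xi$
therefore form a contractible complex. All the contractions preserve the weight,
so $g$ has the same order as $c$.
\end{proof}

\subsection{The induction}

We construct, for each $r\geq0$, an approximation $f:B(V)\to C$ such that $f=f_0$
on $\Xi$ and $e(f)=O(r)$. For $r=0$ take $f=f_0$.

Given such an $f$, write $e(f)=e_r+O(r+1)$. By Lemma~\ref{lem:xi}, $e_r$ vanishes
on $\Xi$. We first arrange that $[e_r]=0$. For $r=0$ this already holds, because
$i$ commutes with $d$ and is multiplicative in $\delta$-cohomology. For $r\geq1$,
Lemmas \ref{lem:leading}(a) and \ref{lem:acyclic} give $[e_r]=\partial g$ with $g$
vanishing on $\Xi$. We replace $f$ with $f-ig$ and use Lemma~\ref{lem:leading}(b).

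The new $f$ still equals $f_0$ on $\Xi$, so the new $e_r$ still vanishes there. By
Lemma~\ref{lem:leading}(c), $f-\eta e_r$ is the required approximation for $r+1$.

The corrections made at step $r$ have order at least $r$, so they vanish on
phrases of weight less than $r$. Hence both $f$ and $e(f)$ stabilize in each weight.
The limit has zero defect and defines a $\Ger_\infty$-morphism $F$ from $V$ to $C$.

\subsection{$F$ is a quasi-isomorphism}\label{ss:qis}

We show that any map of complexes $\phi:(V,d)\to(C,\delta+d)$ of the form $i+O(1)$
is a quasi-isomorphism. In the cone of $\phi$, assign to $V_p$ the weight $p-1$.
The part of the differential which raises the weight is then the differential of
the cone of $i:(V,0)\to(C,\delta)$. It raises the weight by exactly one and is
acyclic. So the component of top weight of any cocycle can be removed by
subtracting a coboundary. Since the weights are bounded below, the cone of $\phi$
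is acyclic.

This applies to the linear component of $F$ and proves
Theorem~\ref{thm:main}(1).\qed

\section{Application: the product complex and unfoldings}

\subsection{Proof of Theorem~\ref{thm:main}(2)}\label{ss:product}

The inclusion $C\subset\wh C$ is a strict $\Ger_\infty$-morphism. By \ref{ss:qis},
both $F$ and $i$ are quasi-isomorphisms to $C$. So each of them is a
quasi-isomorphism to $\wh C$ exactly when the inclusion is one.

Dualizing Proposition~\ref{prp:hkr} for $\hb+d$, we get
$H^t(\wh C)=\prod_pH^t(V_p)$. Thus $i:V\to\wh C$ is a quasi-isomorphism if and only if
\begin{equation}\label{eq:finite}
\text{for each $t$, one has $H^t(V_p)=0$ for all but finitely many $p$.}
\end{equation}
Filter the $A$-module $V_p$ by the degree of its generators. This is a finite
filtration with quotients $A\otimes_{A^0}P[-j]$, where $P$ is a projective
$A^0$-module and $j\geq p$. So (\ref{eq:finite}) holds if $H(A)$ is bounded.\qed

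\medskip

Condition (\ref{eq:finite}) cannot be dropped. If it fails and $R$ is a field, then
$H(\wh C)$ has uncountable dimension, whereas $V$ has countable dimension. An
example is $A=\Q[\theta,u]$ with $|\theta|=-1$, $|u|=-2$ and $d=0$: all powers of
$u\,\partial/\partial\theta\in V_1$ are nonzero and have degree zero.

\subsection{Hypersurface singularities}

Let $\Bbbk$ be a field of characteristic zero. A polynomial $\varphi$ makes
$\Bbbk[x_1,\dots,x_n]$ an algebra over $R=\Bbbk[y]$, with $y$ acting as $\varphi$.
It is resolved by the smooth dg algebra $A=R[x_1,\dots,x_n,\theta]$ with
$d\theta=\varphi-y$. This algebra is bounded, so Theorem~\ref{thm:main}(2) applies.

Restrict $F$ to phrases of one-letter words. On such phrases the components of
$m_C$ with $n\geq3$ letters vanish by \ref{ss:braces}, as $3-2n<1-n$. We obtain an
$L_\infty$-quasi-isomorphism of dg Lie algebras from $V[1]$ to $\wh C[1]$. This is
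the form of the theorem on which the description of noncommutative unfoldings in
\cite[Section 4]{HL} rests.

\appendix
\section{HKR without projectivity}

A smooth algebra need not be projective over its base. To complete the proof of
Proposition~\ref{prp:hkr} in that case, we show that $(\Ch(W),\hb)$ is always
homotopy equivalent to a complex of projective $W$-modules indexed by $n\geq0$.

We use two facts. For a smooth morphism with a section, the connected components
of the fibers which meet the section form an open set \cite[15.6.5]{EGA}. A smooth
algebra with geometrically integral fibers is a projective module
\cite[I, 3.3.1]{RG}. Apply the first to $A^0\otimes A^0$ over its left factor, with
the diagonal section. Choose $s\in A^0\otimes A^0$ equal to $1$ on the diagonal and
vanishing outside the open set. By the second fact, the localization
$(A^0\otimes A^0)_s$ is projective over $A^0$.

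Consider $U=W\otimes W$ as an augmented algebra over its left factor $W$. Since $W$
is projective over $A^0$, the localization $U_s$ is projective over $W$. Let
$K=(\dots\to U\otimes_WU\to U\to W)$ be the augmented bar resolution. It is
contractible over $W$. The exact sequence
$$0\to K\otimes R[t]\xrightarrow{\,1-st\,}K\otimes R[t]\to K_s\to0$$
splits termwise over $W$, because the corresponding sequences for $U$ and for $W$
do. So $K_s$ is contractible over $W$ as well.

Thus $K_s$ is a $W$-split resolution of $W$ by $U_s$-modules induced from $W$. Any
two such resolutions are homotopy equivalent, and the bar resolution for $U_s$ is
another one. Applying $W\otimes_{U_s}-$, we see that the bar complexes of $U$ and
$U_s$ over $W$ are homotopy equivalent. The first is $\Ch(W)$, and the second
consists of projective modules.

\end{document}
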